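\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{Def}{Definition}
\newtheorem{lem}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[H\"older continuity of the IDS by a dimension count]{H\"older continuity of the IDS for matrix-valued Anderson models by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Boumaza's theorem that the Integrated Density of States of a continuous matrix-valued Anderson model on the line is H\"older continuous when the group generated by its transfer matrices is contracting and strongly irreducible. Cut an interval into blocks of length $n$, and call a block bad if its transfer matrix fails to double the length of some vector in the Lagrangian subspace coming from the left endpoint. A dimension count bounds the number of eigenvalues in a window of width $\ee^{-Cn}$ in terms of the number of bad blocks, and a block is bad with exponentially small probability. The proof uses no regularity of Lyapounov exponents or invariant measures, no Kotani theory, no Thouless formula and no Hilbert transform.
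\end{abstract}

\maketitle

\section{Introduction}

This paper is about the regularity of the Integrated Density of States, or IDS, of the random operators
\begin{equation}\label{model}
H_A(\omega)=-\Delta_d\otimes I_N+V_\omega,\qquad V_\omega(x)=\sum_{n\in\Z^d}V_\omega^{(n)}(x-n),
\end{equation}
on $L^2(\R^d)\otimes\C^N$. Here $\omega$ ranges over a probability space $(\Omega,\mathcal A,\mathsf P)$. The functions $V_\omega^{(n)}$ take their values in the real symmetric matrices of order $N$, vanish outside $[0,1]^d$, and are jointly measurable and uniformly bounded. The potential is $\Z^d$-ergodic. When $d=1$ we assume, as in \cite{B08}, that at each energy $E$ the transfer matrices across the unit cells are independent and identically distributed (\emph{i.i.d.}). This holds as soon as the $V_\omega^{(n)}$ are \emph{i.i.d.}, however singular their law.

For $d=1$, let $G_{\mu_E}$ be the closed group generated by the support of the law of these matrices. Boumaza proved in \cite[Theorem 4]{B08} that the IDS is H\"older continuous on a compact interval $I$ if $G_{\mu_E}$ is $p$-contracting and $L_p$-strongly irreducible for all $p\in\{1,\dots,N\}$ and all $E$ in a neighbourhood of $I$. We give a new proof of this theorem, which needs the assumption only for $p=N$ and $E\in I$ (Theorem \ref{main}). In Section \ref{sec2} we recall why the IDS exists. In Section \ref{sec3} we show that a long transfer matrix expands a given Lagrangian subspace, outside an event of exponentially small probability. In Section \ref{sec4} we prove a deterministic bound on the number of eigenvalues in a short interval and deduce the theorem. Section \ref{sec5} contains an example.

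The proof in \cite{B08} follows a route that goes back to Le Page \cite{LP} and was developed in \cite{CKM,CL,KLS,DSS}; see the survey \cite{B23}. It starts from the theorem of Guivarc'h and Raugi on products of random matrices. A perturbation theory for Markov operators on spaces of H\"older functions then gives the H\"older continuity of the Lyapounov exponents. A Thouless formula is derived from the theory of Kotani and Simon \cite{KS}, and the regularity is carried over to the IDS by the Hilbert transform. We keep the starting point, which is a qualitative statement at a single energy (Theorem \ref{GR}). All the later steps are replaced by a compactness argument and a dimension count, both given in full. The regularity of the exponents and the Thouless formula, which have their own interest, are not reproved here.

For scalar discrete models other proofs are known. Shubin, Vakilian and Wolff \cite{SVW} use harmonic analysis. Duarte, Gorodetski and Kleptsyn \cite{DGK} combine a formula for the rotation number of a circle cocycle with the H\"older regularity of stationary measures \cite{GKM}. The closest to ours is that of Hart and Vir\'ag \cite{HV}. At weak disorder, they bound the number of eigenvalues in a short interval by one plus the number of large backtracks of a random walk, by counting turns on the projective line. Proposition \ref{count} plays the same role for arbitrary $N$ and uses no winding number.

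Several of our ingredients have been used before. Bounding the IDS by the density of bad boxes is a method of Bourgain \cite{Bo} and Schlag \cite{Sch} for quasi-periodic operators, where the boxes are defined by Green's functions. Imposing linear conditions on a spectral subspace in order to bound its dimension is the method of Bourgain and Klein \cite{BK}. Moment bounds like Proposition \ref{moment} are classical, see \cite{CKM,KLS}. Macera and Sodin \cite{MS} use large deviations for the expansion of Lagrangian subspaces to prove a Wegner-type estimate and localization on discrete strips. What we add is the pair of recursions \eqref{recy} and \eqref{recx}, which turn the expansion of one Lagrangian subspace directly into an eigenvalue count.

\section{Existence of the IDS}\label{sec2}

In this section $d$ is arbitrary. For a box $Q\subset\R^d$ with integer vertices, let $\cN_Q(E)$ be the number of eigenvalues in $(-\infty,E]$, counted with multiplicity, of the restriction of $H_A(\omega)$ to $Q$ with Dirichlet boundary conditions.

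\begin{Def}
The IDS of $H_A(\omega)$ is the function
\[
\cN(E)=\lim_{L\to\infty}\frac{\cN_D(E)}{|D|},\qquad D=[-L,L]^d.
\]
\end{Def}

Its existence is obtained in \cite{B08} from a Feynman--Kac formula. The standard argument of Kirsch and Martinelli \cite{KM} also applies.

\begin{prop}\label{exist}
For each $E\in\R$ this limit exists almost surely and is not random. Moreover, $\cN(E)=\lim_{L\to\infty}\E(\cN_D(E))/|D|$.
\end{prop}

\begin{proof}
By the min-max principle, $\cN_Q(E)\ge\sum_i\cN_{Q_i}(E)$ when $Q$ is divided into boxes $Q_i$. Comparison with the explicit eigenvalues of the Dirichlet Laplacian gives
\[
0\le\cN_Q(E)\le N\bigl(|E|+\sup\|V_\omega(x)\|\bigr)^{d/2}|Q|.
\]
The superadditive ergodic theorem \cite{AK} states that if a process $X_Q$ is superadditive, covariant under an ergodic action of $\Z^d$, and satisfies $0\le X_Q\le c|Q|$, then $X_D/|D|$ converges almost surely to a constant. This gives the first assertion, and the second follows by bounded convergence.
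\end{proof}

From now on $d=1$. We fix a compact interval $I\subset\R$ and put
\[
\kappa=2+\sup_{x,\omega}\|V_\omega(x)\|+\max_{E\in I}|E|.
\]

\section{Lyapounov exponents and Lagrangian subspaces}\label{sec3}

\subsection{Transfer matrices and Lyapounov exponents}

We give $\R^{2N}$ and its exterior powers their Euclidean norms. Let $J=\bigl(\begin{smallmatrix}0&-I_N\\ I_N&0\end{smallmatrix}\bigr)$, and let $\Sp_N(\R)$ be the group of real matrices $M$ with ${}^tMJM=J$.

If $-f''+(V_\omega-E)f=g$, then $F=(f,f')$ satisfies
\begin{equation}\label{system}
F'=\begin{pmatrix}0&I_N\\ V_\omega-E&0\end{pmatrix}F-\begin{pmatrix}0\\ g\end{pmatrix}.
\end{equation}
Let $T(t,u)$ be the transfer matrix from $u$ to $t$ of the homogeneous system. It is continuous in $E$, and it is symplectic because $V_\omega$ is symmetric. For $E\in I$ the matrix in \eqref{system} has norm at most $\kappa$, so
\begin{equation}\label{growth}
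\|T(t,u)\|\le\ee^{\kappa|t-u|}\qquad(t,u\in\R).
\end{equation}
The matrices $T(n+1,n)$, $n\in\Z$, are \emph{i.i.d.} We call their law $\mu_E$, and $G_{\mu_E}$ is the smallest closed group containing $\supp\mu_E$. Write $T_n(E)=T(n,0)$. The Lyapounov exponents are defined by
\[
\gamma_1(E)+\dots+\gamma_p(E)=\lim_{n\to\infty}\frac1n\E\bigl(\log\|\wedge^pT_n(E)\|\bigr).
\]

Let $L_p\subset\wedge^p\R^{2N}$ be the span of the vectors $Me_1\wedge\dots\wedge Me_p$, $M\in\Sp_N(\R)$. A subgroup $G$ of $\Sp_N(\R)$ is \emph{$p$-contracting} if $\wedge^pM_k/\|\wedge^pM_k\|$ tends to a matrix of rank one for some sequence $M_k\in G$. It is \emph{$L_p$-strongly irreducible} if it preserves no finite union of nonzero proper subspaces of $L_p$. We use the following form of the theorem of Guivarc'h and Raugi \cite{GR}, see \cite[Proposition A.IV.3.4]{BL}.

\begin{thm}\label{GR}
Fix $E$. If $G_{\mu_E}$ is $N$-contracting and $L_N$-strongly irreducible, then $\gamma_N(E)>0$, and for each nonzero $\xi\in L_N$,
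\[
\lim_{n\to\infty}\frac1n\E\bigl(\log|(\wedge^NT_n(E))\xi|\bigr)=\gamma_1(E)+\dots+\gamma_N(E).
\]
\end{thm}

The inequality is usually written $\gamma_N>\gamma_{N+1}$, which is the same since $\gamma_{N+1}=-\gamma_N$. The assumption may equally be made on the semigroup generated by $\supp\mu_E$: it has the same Zariski closure as $G_{\mu_E}$, and the assumption depends only on this closure \cite{GM}.

\subsection{Expansion of Lagrangian subspaces}

A subspace $\Lambda\subset\R^{2N}$ is \emph{Lagrangian} if $J\Lambda=\Lambda^\perp$. These subspaces have dimension $N$ and form a compact set $\cL$, on which $\Sp_N(\R)$ acts transitively. For $M\in\Sp_N(\R)$ and $\Lambda\in\cL$, set
\[
r(M,\Lambda)=\max_{v\in\Lambda\setminus\{0\}}\frac{|v|}{|Mv|}.
\]
This function is continuous, and
\begin{equation}\label{submult}
r(M'M,\Lambda)\le r(M',M\Lambda)\,r(M,\Lambda).
\end{equation}
By \eqref{growth}, $|\log r(T_n(E),\Lambda)|\le\kappa n$ for $E\in I$.

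A symplectic matrix that expands $\Lambda$ also contracts the distance to $\Lambda$.

\begin{lem}\label{dual}
For every $w\in\R^{2N}$, $\dist(Mw,M\Lambda)\le r(M,\Lambda)\dist(w,\Lambda)$.
\end{lem}

\begin{proof}
Since $(M\Lambda)^\perp=JM\Lambda$, there is $v\in\Lambda$ with $|Mv|=1$ such that
\[
\dist(Mw,M\Lambda)=\langle Mw,JMv\rangle=\langle w,Jv\rangle.
\]
The vector $Jv$ is orthogonal to $\Lambda$, and its length is $|v|\le r(M,\Lambda)$.
\end{proof}

\begin{prop}\label{moment}
Suppose that $G_{\mu_E}$ is $N$-contracting and $L_N$-strongly irreducible for every $E\in I$. Then there are $s>0$, $\theta\in(0,1)$ and $C_0<\infty$ such that
\[
\E\bigl(r(T_n(E),\Lambda)^s\bigr)\le C_0\theta^n\qquad\text{for all }E\in I,\ \Lambda\in\cL,\ n\ge0.
\]
\end{prop}

\begin{proof}
Fix $(E,\Lambda)\in I\times\cL$. The exterior product $\xi$ of an orthonormal basis of $\Lambda$ belongs to $L_N$, and up to sign it does not depend on the basis. Given $M$, choose a basis whose first vector attains the maximum defining $r(M,\Lambda)$. This shows that
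\[
|(\wedge^NM)\xi|\le r(M,\Lambda)^{-1}\|\wedge^{N-1}M\|,
\]
with the convention $\wedge^0M=1$. Hence, by Theorem \ref{GR},
\[
\limsup_{n\to\infty}\frac1n\E\bigl(\log r(T_n(E),\Lambda)\bigr)\le-\gamma_N(E)<0.
\]
Choose $k\ge1$ with $\E(\log r(T_k(E),\Lambda))<0$. The function $s\mapsto\E(r(T_k(E),\Lambda)^s)$ equals $1$ at $s=0$ and has a negative derivative there. So it is smaller than some $q<1$ at some $s_0>0$. By dominated convergence the same bound holds, with the same $k$, $q$ and $s_0$, on a neighbourhood of $(E,\Lambda)$. On this neighbourhood Jensen's inequality gives the bound $q^{s/s_0}$ for each exponent $s\in(0,s_0]$.

Finitely many such neighbourhoods cover $I\times\cL$. We thus obtain $s>0$, $\theta\in(0,1)$ and an integer $K$ such that each $(E,\Lambda)\in I\times\cL$ satisfies
\begin{equation}\label{onestep}
\E\bigl(r(T_k(E),\Lambda)^s\bigr)\le\theta^k\qquad\text{for some }k\in\{1,\dots,K\}.
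\end{equation}
Let $a_n$ be the supremum of $\theta^{-n}\E(r(T_n(E),\Lambda)^s)$ over $I\times\cL$, which is finite. For $n\ge K$ and $k$ as in \eqref{onestep}, write $T_n=T(n,k)T_k$. The factor $T(n,k)$ is independent of $T_k$ and has the law of $T_{n-k}$. Conditioning on $T_k$ and using \eqref{submult}, we get
\[
\E\bigl(r(T_n(E),\Lambda)^s\bigr)\le a_{n-k}\theta^{n-k}\,\E\bigl(r(T_k(E),\Lambda)^s\bigr)\le a_{n-k}\theta^n.
\]
Therefore $a_n\le\max(a_{n-1},\dots,a_{n-K})$, and we can take $C_0=\max(a_0,\dots,a_{K-1})$.
\end{proof}

\section{H\"older continuity of the IDS}\label{sec4}

\subsection{Counting eigenvalues}

In this subsection $\omega$ and $E\in I$ are fixed. Let $n\ge1$ be an integer and let $L$ be a multiple of $n$. The points $t_j=-L+jn$ divide $D=[-L,L]$ into $m=2L/n$ blocks $[t_j,t_{j+1}]$, $0\le j<m$. We transport the Dirichlet condition from the left endpoint by setting
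\[
B_j=T(t_{j+1},t_j),\qquad\Lambda_0=\{0\}\times\R^N,\qquad\Lambda_{j+1}=B_j\Lambda_j.
\]
All the $\Lambda_j$ are Lagrangian. Block $j$ is \emph{good} if $r(B_j,\Lambda_j)\le\frac12$, that is, if $|B_jv|\ge2|v|$ for all $v\in\Lambda_j$. Otherwise it is \emph{bad}.

\begin{prop}\label{count}
If there are $b$ bad blocks, then the Dirichlet restriction of $H_A(\omega)$ to $D$ has at most $N+2Nb$ eigenvalues in $[E-\ee^{-4\kappa n},E+\ee^{-4\kappa n}]$, counted with multiplicity.
\end{prop}

\begin{proof}
Put $R=\ee^{\kappa n}$, and note that $R\ge\ee^2>6$. Let $S$ be the real span of the $\R^N$-valued eigenfunctions whose eigenvalues lie in this interval. As $V_\omega$ is real, the number to be bounded is $\dim S$. For $f\in S$, the function $g=-f''+(V_\omega-E)f$ satisfies
\[
\|g\|\le R^{-4}\|f\|
\]
in $L^2(D)$. Let $F=(f,f')$ and decompose
\[
F(t_j)=x_j+y_j,\qquad x_j\in\Lambda_j,\quad y_j\in\Lambda_j^\perp\qquad(0\le j\le m).
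\]
The Dirichlet condition at $-L$ says that $y_0=0$. We impose on $f$ the $N+2Nb$ linear conditions
\begin{equation}\label{conditions}
x_m=0,\qquad\text{and}\qquad x_j=0,\ \ y_{j+1}=0\ \text{ for each bad block }j.
\end{equation}
It suffices to show that they force $f=0$.

Let $g_j$ be the $L^2$ norm of $g$ on block $j$. For $t$ in this block, variation of constants in \eqref{system}, the bound \eqref{growth} and the Cauchy--Schwarz inequality give
\[
|F(t)-T(t,t_j)F(t_j)|\le\int_{t_j}^t\ee^{\kappa(t-u)}|g(u)|\dd u\le\ee^{\kappa(t-t_j)}g_j.
\]
Since $\int_0^n\ee^{2\kappa u}\dd u\le R^2$, it follows that
\begin{equation}\label{local}
\|f\|_{L^2(t_j,t_{j+1})}\le R\bigl(|x_j|+|y_j|+g_j\bigr).
\end{equation}
Taking $t=t_{j+1}$, we also get
\begin{equation}\label{step}
x_{j+1}+y_{j+1}=B_jx_j+B_jy_j+z_j,\qquad|z_j|\le Rg_j.
\end{equation}

We claim that for every block $j$,
\begin{align}
|y_{j+1}|&\le\tfrac12|y_j|+Rg_j,\label{recy}\\
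2|x_j|&\le|x_{j+1}|+R|y_j|+Rg_j.\label{recx}
\end{align}
If the block is bad, both left-hand sides vanish by \eqref{conditions}. Suppose it is good, and recall that $B_jx_j\in\Lambda_{j+1}$. Projecting \eqref{step} onto $\Lambda_{j+1}^\perp$ and applying Lemma \ref{dual} to $w=y_j$ gives \eqref{recy}. Projecting \eqref{step} onto $\Lambda_{j+1}$ and using $2|x_j|\le|B_jx_j|$ and $\|B_j\|\le R$ gives \eqref{recx}.

Let $X$ and $Y$ be the $\ell^2$ norms of $(x_j)_{0\le j\le m}$ and $(y_j)_{0\le j\le m}$. Since $y_0=0$, \eqref{recy} gives $Y\le\frac12Y+R\|g\|$, so $Y\le2R\|g\|$. Since $x_m=0$, \eqref{recx} gives $2X\le X+RY+R\|g\|$, so $X\le3R^2\|g\|$. Finally, by \eqref{local},
\[
\|f\|\le R\bigl(X+Y+\|g\|\bigr)\le6R^3\|g\|\le\frac6R\|f\|.
\]
As $R>6$, we conclude that $f=0$.
\end{proof}

\subsection{The regularity theorem}

The following statement contains \cite[Theorem 4]{B08}.

\begin{thm}\label{main}
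Let $d=1$ and $N\ge1$, and let $I$ be a compact interval. Suppose that $G_{\mu_E}$ is $N$-contracting and $L_N$-strongly irreducible for every $E\in I$. Then there are $\alpha>0$ and $C<\infty$ such that
\[
|\cN(E')-\cN(E)|\le C|E'-E|^\alpha\qquad\text{for all }E,E'\in I.
\]
\end{thm}

\begin{proof}
Take $s$, $\theta$ and $C_0$ from Proposition \ref{moment}, and define $\alpha>0$ by $\theta=\ee^{-4\kappa\alpha}$. Let $E<E'$ be in $I$. Since $\cN$ is bounded on $I$, we may assume that $E'-E\le\ee^{-4\kappa}$. Choose $n\ge1$ such that
\[
\ee^{-4\kappa(n+1)}<E'-E\le\ee^{-4\kappa n},
\]
and form the blocks of length $n$ at the energy $E$. The matrix $B_j$ has the law of $T_n(E)$. It is independent of $\Lambda_j$, which is determined by $B_0,\dots,B_{j-1}$. By Proposition \ref{moment} and Markov's inequality,
\[
\mathsf P(\text{block }j\text{ is bad})\le2^sC_0\theta^n.
\]
There are at most $|D|$ blocks, so Proposition \ref{count} gives
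\[
\E\bigl(\cN_D(E')-\cN_D(E)\bigr)\le N+2^{s+1}NC_0\,\theta^n|D|.
\]
Divide by $|D|$ and let $L\to\infty$ along the multiples of $n$. By Proposition \ref{exist},
\[
0\le\cN(E')-\cN(E)\le2^{s+1}NC_0\,\theta^n\le2^{s+1}NC_0\,\theta^{-1}(E'-E)^\alpha.\qedhere
\]
\end{proof}

\section{The model on two coupled strings}\label{sec5}

The example treated in \cite{B08} is the operator
\[
H_{AB}(\omega)=-\frac{\mathrm d^2}{\mathrm dx^2}\otimes I_2+\begin{pmatrix}0&1\\1&0\end{pmatrix}+\sum_{n\in\Z}\begin{pmatrix}\omega_1^{(n)}&0\\0&\omega_2^{(n)}\end{pmatrix}\chi_{[0,1]}(x-n),
\]
where the $\omega_i^{(n)}$ are \emph{i.i.d.} and the support of their law is bounded and contains $0$ and $1$. Theorem \ref{main} gives back \cite[Theorem 5]{B08}.

\begin{cor}
There is a discrete set $\mathcal S_B\subset\R$ such that the IDS of $H_{AB}(\omega)$ is H\"older continuous on each compact interval contained in $(2,\infty)\setminus\mathcal S_B$.
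\end{cor}

\begin{proof}
By \cite{B07}, there is a discrete set $\mathcal S_B$ such that $G_{\mu_E}=\Sp_2(\R)$ for all $E\in(2,\infty)\setminus\mathcal S_B$. This group is $2$-contracting and $L_2$-strongly irreducible, as is every Zariski dense subgroup of $\Sp_2(\R)$ \cite{GM}. So Theorem \ref{main} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} M. A. Akcoglu and U. Krengel, \emph{Ergodic theorems for superadditive processes}, J. Reine Angew. Math. \textbf{323} (1981), 53--67.

\bibitem{BL} P. Bougerol and J. Lacroix, \emph{Products of Random Matrices with Applications to Schr\"odinger Operators}, Birkh\"auser, Boston, 1985.

\bibitem{B07} H. Boumaza, \emph{Positivity of Lyapunov exponents for a continuous matrix-valued Anderson model}, Math. Phys. Anal. Geom. \textbf{10} (2007), 97--122.

\bibitem{B08} H. Boumaza, \emph{H\"older continuity of the IDS for matrix-valued Anderson models}, arXiv:0711.3889.

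\bibitem{B23} H. Boumaza, \emph{Localization for random quasi-one-dimensional models}, arXiv:2305.05224.

\bibitem{Bo} J. Bourgain, \emph{H\"older regularity of integrated density of states for the almost Mathieu operator in a perturbative regime}, Lett. Math. Phys. \textbf{51} (2000), 83--118.

\bibitem{BK} J. Bourgain and A. Klein, \emph{Bounds on the density of states for Schr\"odinger operators}, Invent. Math. \textbf{194} (2013), 41--72.

\bibitem{CKM} R. Carmona, A. Klein and F. Martinelli, \emph{Anderson localization for Bernoulli and other singular potentials}, Comm. Math. Phys. \textbf{108} (1987), 41--66.

\bibitem{CL} R. Carmona and J. Lacroix, \emph{Spectral Theory of Random Schr\"odinger Operators}, Birkh\"auser, Boston, 1990.

\bibitem{DSS} D. Damanik, R. Sims and G. Stolz, \emph{Localization for one-dimensional, continuum, Bernoulli--Anderson models}, Duke Math. J. \textbf{114} (2002), 59--100.

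\bibitem{DGK} P. Duarte, A. Gorodetski and V. Kleptsyn, \emph{The fibered rotation number}, arXiv:2512.00195.

\bibitem{GM} I. Ya. Gol'dsheid and G. A. Margulis, \emph{Lyapunov indices of a product of random matrices}, Russian Math. Surveys \textbf{44} (1989), no.~5, 11--71.

\bibitem{GKM} A. Gorodetski, V. Kleptsyn and G. Monakov, \emph{H\"older regularity of stationary measures}, arXiv:2209.12342.

\bibitem{GR} Y. Guivarc'h and A. Raugi, \emph{Fronti\`ere de Furstenberg, propri\'et\'es de contraction et th\'eor\`emes de convergence}, Z. Wahrsch. Verw. Gebiete \textbf{69} (1985), 187--242.

\bibitem{HV} E. Hart and B. Vir\'ag, \emph{H\"older continuity of the integrated density of states in the one-dimensional Anderson model}, arXiv:1506.06385.

\bibitem{KM} W. Kirsch and F. Martinelli, \emph{On the density of states of Schr\"odinger operators with a random potential}, J. Phys. A \textbf{15} (1982), 2139--2156.

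\bibitem{KLS} A. Klein, J. Lacroix and A. Speis, \emph{Localization for the Anderson model on a strip with singular potentials}, J. Funct. Anal. \textbf{94} (1990), 135--155.

\bibitem{KS} S. Kotani and B. Simon, \emph{Stochastic Schr\"odinger operators and Jacobi matrices on the strip}, Comm. Math. Phys. \textbf{119} (1988), 403--429.

\bibitem{LP} \'E. Le Page, \emph{R\'epartition d'\'etat d'un op\'erateur de Schr\"odinger al\'eatoire. Distribution empirique des valeurs propres d'une matrice de Jacobi}, Probability Measures on Groups VII, Lecture Notes in Math. \textbf{1064}, Springer, 1984, 309--367.

\bibitem{MS} D. Macera and S. Sodin, \emph{Anderson localisation for quasi-one-dimensional random operators}, arXiv:2110.00097.

\bibitem{Sch} W. Schlag, \emph{On the integrated density of states for Schr\"odinger operators on $\Z^2$ with quasi periodic potential}, Comm. Math. Phys. \textbf{223} (2001), 47--65.

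\bibitem{SVW} C. Shubin, R. Vakilian and T. Wolff, \emph{Some harmonic analysis questions suggested by Anderson--Bernoulli models}, Geom. Funct. Anal. \textbf{8} (1998), 932--964.

\end{thebibliography}

\end{document}
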